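# Exactly which coordinates keep the Hawking temperature invariant?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radial coordinates $u$ in which the tunnelling method, with the $i\epsilon$ prescription imposed on $u$, gives the Hawking temperature $T_H$ of a non-extremal static spherically symmetric black hole. The coordinates may be time dependent and need not be differentiable. We prove that a tunnelling ratio exists on a set of energies of positive measure if and only if $r-r_H$ is a regularly varying function of $u$, with the same index $\alpha$ on both sides of the horizon. The ratio is then exactly $e^{-\alpha E/T_H}$ at every energy, for scalar and Dirac particles alike. The temperature is therefore invariant precisely when $\alpha=1$. No countable set of energies is enough to force this conclusion.

## I. INTRODUCTION

Hawking radiation [1] can be described as tunnelling through the horizon. The emission probability is read from the imaginary part of an action, or equivalently from the continuation of a wave around its singularity [2–5]. The Hamilton–Jacobi form of the method [3,5], which also applies to fermions [6], gives

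$$\Gamma=\frac{\Gamma_{out}}{\Gamma_{in}}=e^{-2\,\mathrm{Im}(I_+-I_-)}=e^{-E/T},\tag{1}$$

where $I_\pm$ are the outgoing and ingoing actions and $\hbar=1$.

The value of $T$ depends on the coordinate in which the singularity is bypassed. For the Schwarzschild black hole, a small semicircle in $r$ gives $T_H=1/8\pi M$. The isotropic coordinate $\rho$ obeys $r-2M=(\rho-M/2)^2/\rho$, and a semicircle in $\rho$ gives $T_H/2$. Ding and Jing [7] therefore asked which coordinates keep the temperature invariant. They found two conditions that together are sufficient: a) the radial transformation $u=\int F\,dr$ is regular at the horizon, and b) the chart is adapted to the timelike Killing vector.

Later work went in two directions. The method was made covariant in charts that are regular across the horizon, including time-dependent ones [8–10], and was put on a field-theoretic basis by scaling correlation functions towards the horizon [11]. Singular transformations were studied in Refs. [12–14]. In particular, Chatterjee and Mitra [14] noted that $r-r_H\approx Cu^\alpha$ multiplies the residue by $\alpha$. These authors restore $T_H$ by carrying the contour, or the regularization, over from $r$ to $u$. A recent account [15] likewise states invariance for locally invertible holomorphic maps and sets ramified maps aside.

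Each of these treatments starts from an assumed local form of the transformation. As far as we know, none gives a necessary condition. They also leave open what happens when the radial momentum has no pole, as for $u=(r-r_H)\ln(1/|r-r_H|)$, and whether some coordinate could produce a non-thermal ratio.

The present paper answers these questions. The necessary and sufficient condition for invariance turns out to be

$$\lim_{u\to0^\pm}\frac{r(su)-r_H}{r(u)-r_H}=s\qquad\text{for every }s>0,\tag{2}$$

where the horizon is at $u=0$. The main work is the proof of necessity, which assumes neither a power law nor a thermal spectrum. Our definition of the ratio uses the idea of scaling towards the horizon from Ref. [11]. Condition (2) is Karamata's regular variation [16]. Deducing such a condition from a ratio of transforms is in the spirit of the ratio Mercerian theorems [17], although here the transforms are nonlinear in the unknown function and only their moduli are used.

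Section II describes the coordinates. Section III treats scalar particles and contains the proofs. Section IV treats Dirac particles, and Sec. V collects the results.

## II. COORDINATE REPRESENTATIONS OF THE BLACK HOLE

### A. Schwarzschild-like coordinates

We take

$$ds^2=-f(r)\,dt_s^2+\frac{dr^2}{g(r)}+R(r)\,d\Omega^2 .\tag{3}$$

Put $x=r-r_H$. For a non-extremal horizon $f=f_1x$ and $g=g_1x$, and we assume that $f_1,g_1,R$ are positive and $C^2$ near $r_H$. The surface gravity is $\kappa=\frac12\sqrt{f_1(r_H)g_1(r_H)}$, and $T_H=\kappa/2\pi$. On either side of the horizon the tortoise coordinate is

$$r_*=\int\frac{dr}{x\sqrt{f_1g_1}}=\frac{\ln|x|}{2\kappa}+\text{const}+O(x).\tag{4}$$

### B. General coordinates

Let $u$ be one coordinate of a chart, and hold the others fixed. Along this coordinate line $x$ is a continuous function of $u$. We suppose that $x(u)\neq0$ for $0<|u|<\delta$ and that $x(u)\to0$ as $u\to0$. We write

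$$L(u)=2r_*(r(u)).$$

Our only further assumption is the following.

**(M)** On each side of $u=0$, $L$ is the sum of a monotone function and a function with a finite limit at $u=0$.

It holds for two large families.

#### 1. Stationary coordinates

Let $v=\lambda t_s+\int G\,dr$ and $u=u(r)$, where $u(r)$ is any continuous increasing function with $u(r_H)=0$. Then $L$ is monotone on each side. This family contains the coordinates of Ref. [7], among them those of Painlevé and Lemaître. Assumption (M) also holds for the isotropic coordinate, where the two signs of $u$ label two exterior regions.

#### 2. Time-dependent coordinates

Let $U,V$ be Kruskal coordinates, with $|UV|=e^{2\kappa r_*}$. Suppose that $U$ and $V$ are monotone along the coordinate line. This is the case if its projection to the $(U,V)$ plane is everywhere spacelike, everywhere timelike, or a null ray crossing the horizon. Each term of $\kappa L=\ln|U|+\ln|V|$ then either decreases monotonically to $-\infty$ as $u\to0$ or has a finite limit. Hence (M) holds.

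We say that the coordinate has **index** $\alpha$, where $0\le\alpha<\infty$, if

$$\lim_{u\to0^+}\frac{x(su)}{x(u)}=\lim_{u\to0^-}\frac{x(su)}{x(u)}=s^\alpha\qquad\text{for every }s>0.\tag{5}$$

## III. TEMPERATURE FROM THE TUNNELLING OF SCALAR PARTICLES

### A. Scalar particles in Schwarzschild-like coordinates

For Killing energy $E>0$, mass $m$ and angular momentum $J$, the Hamilton–Jacobi equation gives

$$I_+-I_-=2\int\sqrt{E^2-f\,(m^2+J^2/R)}\;dr_*=2Er_*+\text{const}+o(1)\tag{6}$$

on each side of the horizon. We take the constants to be real, since the imaginary part is what has to be determined. By Eq. (1), the wave to be continued is $w=e^{i(I_+-I_-)}$, the quotient of the outgoing and ingoing waves.

The exact quotient has the same form. The substitution $\phi=e^{-iEt_s}Y_{lm}R^{-1/2}X$ turns the Klein–Gordon equation into

$$\frac{d^2X}{dr_*^2}+(E^2-\mathcal V)X=0,\qquad \mathcal V=f\Big(m^2+\frac{l(l+1)}{R}\Big)+\frac1{\sqrt R}\frac{d^2\sqrt R}{dr_*^2}.$$

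Since $\mathcal V=O(e^{2\kappa r_*})$ is integrable at $r_*=-\infty$, there are solutions $X_\pm=e^{\pm iEr_*}(1+O(x))$ on each side, and we set $w=X_+/X_-$. In both descriptions $w$ is a scalar that depends only on $r$. Along any coordinate line, therefore,

$$w(u)=e^{iEL(u)}\,(C_\pm+o(1)),\qquad |C_\pm|=1,\qquad u\to0^\pm .\tag{7}$$

The time coordinate has dropped out.

The $i\epsilon$ prescription asks for a constant $c$ such that the function equal to $w$ for $u>0$ and to $c\,w$ for $u<0$ extends holomorphically to $\mathrm{Im}\,u<0$. Then $\Gamma=|c|^{-2}$. For $u=x$ the leading term of Eq. (7) is $|u|^{i\mu}$ with $\mu=E/\kappa$. Its continuation is $(u-i0)^{i\mu}$, so $c=e^{\pi\mu}$ and $\Gamma=e^{-E/T_H}$.

The same number can be computed from real values of $u$ alone. For $\mathrm{Im}\,z>0$ define

$$A_\pm(E,z)=\int_{0<\pm u<\delta}w(u)\,\frac{z\,du}{(u-z)^2}.\tag{8}$$

If a bounded holomorphic extension exists, Cauchy's theorem gives $A_++cA_-=O(|z|)$. This leads to the following definition.

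**Definition.** The coordinate $u$ has *tunnelling ratio* $\Gamma(E)\in(0,\infty)$ at energy $E$ if, as $z\to0$ in any sector $\theta_0\le\arg z\le\pi-\theta_0$ with $\theta_0>0$,

$$|A_-/A_+|^2\to\Gamma(E)\qquad\text{and}\qquad\liminf|A_+|>0.\tag{9}$$

The second condition excludes a quotient of two vanishing amplitudes. For $w=|u|^{i\mu}$ and $\delta=\infty$, Euler's beta integral gives

$$A_+=-\frac{\pi\mu}{\sinh\pi\mu}(-z)^{i\mu},\qquad A_-=\frac{\pi\mu}{\sinh\pi\mu}\,z^{i\mu},\tag{10}$$

with principal branches. Thus $|A_-/A_+|^2=e^{-2\pi\mu}$, in agreement with the contour.

In a sector, the kernel in Eq. (8) has bounded $L^1$ norm, and its mass outside any fixed neighbourhood of $u=0$ is $O(|z|)$. Changing $\delta$, or dropping the factor $C_\pm+o(1)$ in Eq. (7), therefore changes $A_\pm$ only by constant phases and $o(1)$ terms. Neither affects Eq. (9). By (M), we may assume when using Eq. (9) that $w=e^{iEL}$ with $L$ monotone on each side.

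### B. Scalar particles in general coordinates

We use three classical facts about bounded holomorphic functions on the lower half-plane [18]. The last two also hold on a half-disc.

- **(H1)** A function $\varphi\in L^\infty(\mathbb R)$ is the boundary value of such a function if and only if $\int\varphi(s)(s-z)^{-2}ds=0$ for all $\mathrm{Im}\,z>0$.
- **(H2)** A boundary value that vanishes on a set of positive measure vanishes almost everywhere (F. and M. Riesz).
- **(H3)** A boundary value has no jump discontinuities (Lindelöf). If it is continuous on an open interval, the holomorphic function extends continuously to that interval.

#### 1. Coordinates that admit a contour

We first find all cases in which the prescription can be applied literally.

**Proposition.** Let $0<\delta\le\infty$, and let the real function $\ell$ be continuous or monotone on each of $(-\delta,0)$ and $(0,\delta)$. Let $E_1,E_2$ be nonzero real numbers with irrational ratio. For $j=1,2$, suppose that a bounded holomorphic function $\Psi_j$ on $\{|z|<\delta,\ \mathrm{Im}\,z<0\}$ has boundary values $e^{iE_j\ell}$ on $(0,\delta)$ and $c_je^{iE_j\ell}$ on $(-\delta,0)$, where $c_j\ne0$. Then

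$$\ell(s)=\sigma\ln|s|+b_\pm+\sum_{n\ge-1}a_ns^n\quad(0<\pm s<\delta),\qquad |c_j|=e^{\pi\sigma E_j},\tag{11}$$

with real constants $\sigma,b_\pm,a_n$. If $\delta=\infty$, then $a_n=0$ for $n\ge2$.

*Proof.* By (H3), a jump $h$ of $\ell$ satisfies $E_1h,E_2h\in2\pi\mathbb Z$, so $h=0$. Hence $\ell$ is continuous, and $\Psi_j$ extends continuously to both intervals with constant nonzero modulus on each. By reflection, $\Psi_j$ is analytic across them. It follows that $\ell$ is analytic there and $\Psi_j'/\Psi_j=iE_j\ell'$. The identity theorem gives

$$\frac{\Psi_1'}{E_1\Psi_1}=\frac{\Psi_2'}{E_2\Psi_2}$$

throughout the half-disc. If $\Psi_j$ vanishes to order $k_j\ge0$ at some point, comparing residues gives $k_1/E_1=k_2/E_2$. This forces $k_1=k_2=0$.

The functions thus have no zeros, and $\Psi_j=e^{iE_j\Lambda}$ for one holomorphic $\Lambda$ equal to $\ell$ on $(0,\delta)$. On $(-\delta,0)$ the difference $\Lambda-\ell$ is a constant. Call its imaginary part $-\pi\sigma$. Then $|c_j|=e^{\pi\sigma E_j}$.

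Take the branch $-\pi\le\arg z\le0$. The function $\Lambda_0=\Lambda-\sigma\log z$ is real on both intervals. By reflection it extends to the punctured disc, where it has a Laurent series $\sum a_nz^n$ with real coefficients. Since $\Psi_1$ is bounded, there is a constant $K\geq0$ such that

$$K+\mathrm{sgn}(E_1)\,\mathrm{Im}\,\Lambda_0\ge0$$

in the lower half-disc. We also have

$$\mathrm{Im}\,\Lambda_0(\varrho e^{-i\theta})=-\sum_{n\ge1}d_n\sin n\theta,\qquad d_n=a_n\varrho^n-a_{-n}\varrho^{-n}.$$

Integrate the nonnegative function above against $\sin n\theta$ over $(0,\pi)$, and use $|\sin n\theta|\le n\sin\theta$. The result is

$$|d_n|\le n|d_1|+4K(n+1)/\pi .$$

Letting $\varrho\to0$ gives $a_{-n}=0$ for $n\ge2$. If $\delta=\infty$, letting $\varrho\to\infty$ gives $a_n=0$ for $n\ge2$. ∎

Apply this to $\ell=L$. Since $L\to-\infty$ on both sides, $a_{-1}=0$ and $\sigma>0$. Thus the wave $e^{2iEr_*}$ has a bounded continuation for two incommensurate energies only if $dr_*/du$ is meromorphic near $u=0$, with a simple pole there. Conversely, such a pole gives a continuation for every energy. These coordinates have index $\alpha=\kappa\sigma$, and the contour gives $\Gamma=e^{-\alpha E/T_H}$.

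The literal prescription therefore fails even for a smooth change of $r$ that makes $dr_*/du$ non-analytic. Definition (9) has no such restriction.

#### 2. Arbitrary coordinates

**Theorem 1.** Let $L$ be real and monotone on each of $(-\delta,0)$ and $(0,\delta)$, and let $w=e^{iEL}$. The following statements are equivalent.

(i) The tunnelling ratio exists for all $E$ in a set of real numbers of positive Lebesgue measure.

(ii) There is a real number $\sigma$ such that, for every $s>0$,

$$L(su)-L(u)\to\sigma\ln s\qquad\text{as }u\to0^\pm.\tag{12}$$

When they hold, the ratio exists for every real $E$ and equals $e^{-2\pi\sigma E}$.

*Proof that (ii) implies (i).* Put $z=\varepsilon\zeta$ with $|\zeta|=1$, and substitute $u=\varepsilon s$ in Eq. (8). In a sector, $|s-\zeta|^{-2}\le\text{const}/(1+s^2)$. Dominated convergence gives, uniformly in the sector,

$$e^{-iEL(\pm\varepsilon)}A_\pm(E,\varepsilon\zeta)\to\int_{\pm s>0}|s|^{iE\sigma}\frac{\zeta\,ds}{(s-\zeta)^2}.$$

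Equation (10) with $\mu=E\sigma$ now yields both conditions in Eq. (9), with $\Gamma=e^{-2\pi\sigma E}$.

*Proof that (i) implies (ii).* The function $\Gamma(E)$ is a pointwise limit of measurable functions. We can therefore choose a bounded set $S\subset\mathbb R\setminus\{0\}$ of positive measure on which the ratio exists and both $\Gamma$ and $1/\Gamma$ are bounded. Fix $E_1,E_2\in S$ with irrational ratio.

Let $\varepsilon_n\to0^+$ be any sequence, and put $L_n(s)=L(\varepsilon_ns)$. Integrands are understood to vanish for $|s|\ge\delta/\varepsilon_n$. We pass to subsequences without changing notation.

*Step 1: the moduli determine a matching constant.* For $E\in S$, set

$$Q_n(z)=\frac{A_+(E,\varepsilon_nz)}{A_-(E,\varepsilon_nz)},\qquad c_n(E)=-\Gamma(E)^{-1/2}\frac{Q_n(i)}{|Q_n(i)|}.$$

Where the last quotient is undefined we replace it by $1$. By Eq. (9), $|Q_n|\to\Gamma^{-1/2}$ locally uniformly in the upper half-plane. Montel's theorem and the open mapping theorem show that every subsequential limit of $Q_n$ is constant. Hence $Q_n(z)+c_n\to0$ for each $z$. Since $A_-$ is bounded in sectors,

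$$\int e^{iEL_n(s)}\big[\mathbf 1_{s>0}+c_n(E)\mathbf 1_{s<0}\big]\frac{ds}{(s-z)^2}\to0\qquad(E\in S,\ \mathrm{Im}\,z>0).\tag{13}$$

*Step 2: the rescaled phase stays bounded on some interval.* By a diagonal argument, we may assume that $L_n(q)-L_n(p)$ converges in $[-\infty,\infty]$ for all positive rationals $p,q$. Suppose that the limit is infinite whenever $p\ne q$. By monotonicity, $|L_n(s)-L_n(s')|\to\infty$ for all distinct $s,s'>0$. Writing $\chi(y)=\int_Se^{iEy}dE$, we have

$$\int_S|A_+(E,i\varepsilon_n)|^2dE\le\int_0^\infty\!\!\int_0^\infty\frac{|\chi(L_n(s)-L_n(s'))|}{(1+s^2)(1+s'^2)}\,ds\,ds'.$$

The right side tends to zero by the Riemann–Lebesgue lemma and dominated convergence. By Fatou's lemma, this contradicts the second condition in Eq. (9). So the limit is finite for some $p<q$.

*Step 3: it stays bounded at every point.* Helly's selection theorem, applied to the monotone functions $\arctan[L_n(s)-L_n(p)]$, gives a subsequence with

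$$L_n(s)-L_n(p)\to\ell_+(s)\in[-\infty,\infty]\qquad\text{for every }s>0.$$

The set $\mathcal I$ on which $\ell_+$ is finite is an interval containing $[p,q]$. The functions

$$\Phi_n(E,s)=e^{iE[L_n(s)-L_n(p)]}\big[\mathbf 1_{s>0}+c_n(E)\mathbf 1_{s<0}\big]$$

are bounded in $L^\infty(S\times\mathbb R)$. Let $\Phi$ be the weak-* limit of a subsequence.

For $s\in\mathcal I$ we have $\Phi=e^{iE\ell_+(s)}$, by pointwise convergence. For $s>0$ outside $\mathcal I$ we have $\Phi=0$. This follows by testing against products $k_1(E)k_2(s)$ of integrable functions and applying the Riemann–Lebesgue lemma in $E$.

Next multiply Eq. (13) by $e^{-iEL_n(p)}k_1(E)$ and integrate over $S$. Since $k_1$ is arbitrary, the limit gives $\int\Phi(E,s)(s-z)^{-2}ds=0$ for almost every $E$. Using a countable dense set of $z$ and continuity, we can choose the exceptional set of energies independently of $z$.

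By (H1), $\Phi(E,\cdot)$ is then a boundary value for almost every $E$. It has modulus one on $\mathcal I$, so by (H2) it cannot vanish on a set of positive measure. Therefore $\mathcal I=(0,\infty)$.

Steps 2 and 3 apply equally to $s<0$, after dividing Eq. (13) by $c_n$. Along a subsequence we thus obtain

$$L_n(s)-L_n(\mathrm{sgn}\,s)\to\ell(s)\qquad(s\ne0),$$

where $\ell$ is finite, monotone on each half-line, and $\ell(\pm1)=0$.

*Step 4: the form of the limit.* Pass to a subsequence along which $c_n(E_j)e^{iE_j[L_n(-1)-L_n(1)]}$ converges for $j=1,2$. Its limit $c_j$ has modulus $\Gamma(E_j)^{-1/2}$. By Eq. (13), dominated convergence and (H1), the function $e^{iE_j\ell}[\mathbf 1_{s>0}+c_j\mathbf 1_{s<0}]$ is a boundary value. The Proposition with $\delta=\infty$ gives

$$\ell(s)=\sigma\ln|s|+a_1s+\frac{a_{-1}}s+b'_\pm,\qquad\Gamma(E_1)=e^{-2\pi\sigma E_1}.\tag{14}$$

*Step 5: only the logarithm survives.* Let $\eta=\liminf_{\varepsilon\to0}|A_+(E_1,i\varepsilon)|>0$. For any $t>0$, evaluating $A_+$ at $z=it\varepsilon_n$ and letting $n\to\infty$ gives

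$$\eta\le\left|\int_0^\infty s^{iE_1\sigma}\,e^{iE_1a_1ts}\,e^{iE_1a_{-1}/(ts)}\frac{ds}{(s-i)^2}\right|.$$

As $t\to\infty$, the last exponential tends boundedly to $1$. If $a_1\neq0$, the integral then tends to zero by the Riemann–Lebesgue lemma, which is impossible. The same argument with $t\to0$ and the variable $1/s$ gives $a_{-1}=0$. Since $\ell(\pm1)=0$, we conclude that $\ell(s)=\sigma\ln|s|$.

By Eq. (14), $\sigma$ is fixed by $\Gamma(E_1)$ and does not depend on the sequence. Every sequence $\varepsilon_n\to0^+$ therefore has a subsequence with the same limit, which proves Eq. (12). ∎

By Eq. (4), condition (12) is the same as Eq. (5) with $\alpha=\kappa\sigma$. Moreover $\sigma\ge0$, because $L\to-\infty$. Combining this with Eq. (7) gives our main result.

**Theorem 2.** Consider a non-extremal black hole (3), a coordinate satisfying (M), and a scalar particle of any mass and angular momentum. A tunnelling ratio exists on a set of energies of positive measure if and only if the coordinate has an index $\alpha$. In that case

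$$\Gamma(E)=e^{-\alpha E/T_H}\qquad\text{for all }E>0,\tag{15}$$

so that $T=T_H/\alpha$, with $T=\infty$ for $\alpha=0$. In particular, $T=T_H$ if and only if Eq. (2) holds.

Where the literal contour exists, Eq. (15) agrees with it.

#### 3. The criterion in terms of $F$

For a stationary coordinate the test reduces to one limit. Write $du=F\,dr$, understood as a Stieltjes measure if $u$ is not absolutely continuous.

**Corollary.** A stationary coordinate gives a finite temperature if and only if the limit

$$\gamma=\lim_{r\to r_H}\frac{\int_{r_H}^r(r'-r_H)F(r')\,dr'}{(r-r_H)\int_{r_H}^rF(r')\,dr'}\tag{16}$$

exists, is the same from both sides, and lies in $(0,1)$. Then $T=T_H\,\gamma/(1-\gamma)$.

Thus the temperature is invariant exactly when the centroid of $F$ between $r_H$ and $r$ approaches the midpoint.

*Proof.* This is Karamata's argument [16]. On one side of the horizon put $y=|x|$, $N(y)=|u|$ and $P(y)=\int_0^yN$. Convergence of monotone functions to $s^\alpha$, with $\alpha>0$, passes to their inverses. Hence $x(u)$ has index $\alpha>0$ if and only if $N$ has index $1/\alpha$.

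Integration by parts shows that the quotient in Eq. (16) equals

$$1-\frac{P}{yN}=1-\int_0^1\frac{N(yt)}{N(y)}\,dt .$$

If $N$ has index $1/\alpha$, dominated convergence gives $\gamma=1/(1+\alpha)$. Conversely, if $\gamma\in(0,1)$ exists, then $yP'/P\to1/(1-\gamma)$. So $P$ has index $1/(1-\gamma)$, and $N\sim P/[(1-\gamma)y]$ has index $\gamma/(1-\gamma)$. ∎

The table gives examples. "None" means that the ratio fails to exist at almost every energy.

| Radial coordinate | Behaviour of $F$ at $r_H$ | $T$ |
|---|---|---|
| Schwarzschild-like, Painlevé, Lemaître | continuous, nonzero | $T_H$ |
| $u=x\ln(1/\lvert x\rvert)$ | diverges | $T_H$ |
| $u=x/\ln(1/\lvert x\rvert)$ | vanishes | $T_H$ |
| isotropic, or proper distance | diverges | $T_H/2$ |
| $u=x^3$ | analytic, vanishes | $3T_H$ |
| $u=x(1+\frac12\sin\ln\lvert x\rvert)$ | between two positive constants | none |
| $u=x$ for $x>0$, $u=-x^2$ for $x<0$ | jumps | none |

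The second and third rows show that condition a) of Ref. [7] is not necessary. The fifth shows that it must include $F(r_H)\ne0$, a case noted in Ref. [13]. The sixth shows that even a bi-Lipschitz change of $r$ can destroy the temperature.

#### 4. Sharpness of the hypotheses

*Countably many energies do not suffice.* Let $E_1,E_2,\dots$ be any positive energies, possibly dense. Dirichlet's approximation theorem provides integers $n_k\ge1$ with

$$|e^{iE_jn_k/\kappa}-1|<1/k\qquad(j\le k).$$

Let $\vartheta_k(y)$ be smooth and nonincreasing, equal to $1$ for $y\le2^{-k}$ and to $0$ for $y\ge2^{-k}(1+1/k)$. Define a stationary coordinate by

$$x=u\exp\Big[-\sum_kn_k\vartheta_k(|u|)\Big].$$

Put $u=\varepsilon s$, with $s$ in a compact set not containing $0$. Only a bounded number of the steps meet this set. As $\varepsilon\to0$, their widths in $s$ tend to zero, and their phase factors $e^{iE_jn_k/\kappa}$ tend to $1$. Up to a phase independent of $s$ on each side, $e^{iE_jL(\varepsilon s)}$ therefore converges in measure to $|s|^{iE_j/\kappa}$. As in the first part of the proof of Theorem 1, it follows that $\Gamma(E_j)=e^{-E_j/T_H}$ for every $j$.

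If this coordinate had an index, Eq. (15) would force $\alpha=1$. But $x(2^{1-k})/x(2^{-k})=2e^{n_k}\ge2e$. So there is no index, and the ratio fails to exist at almost every energy.

*Assumption (M) cannot be dropped.* Take a curve with $x=u\exp[\sin(1/|u|)]$. The factor $\exp[i(E/\kappa)\sin(1/|\varepsilon s|)]$ converges weakly to the Bessel function value $J_0(E/\kappa)$. Hence $\Gamma=e^{-E/T_H}$ whenever $J_0(E/\kappa)\neq0$, although Eq. (2) fails.

#### 5. Extremal horizons

Suppose now that $f$ and $g$ are positive multiples of $x^2$ near $r_H$, with continuous coefficients, and take $dr_*=dr/\sqrt{fg}$. Equation (6) still holds, because $\int|f|\,dr_*$ converges at the horizon. So Theorem 1 applies to the Hamilton–Jacobi wave.

For any increasing coordinate $u(r)$, the function $L$ is increasing on both sides. For $s>1$, the difference $L(su)-L(u)$ is then positive for $u>0$ and negative for $u<0$. Equation (12) forces $\sigma=0$. Therefore no such coordinate gives a finite temperature in the sense of Eq. (9). In particular, the value $1/8\pi M$ suggested by the residue of $1/f$ for the extremal Reissner–Nordström metric does not arise in any of them.

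## IV. TEMPERATURE FROM THE TUNNELLING OF DIRAC PARTICLES

### A. Dirac particles in Schwarzschild-like coordinates

As in Ref. [7], we use the orthonormal frame along $\partial_{t_s},\partial_r,\partial_\theta,\partial_\varphi$. Outside the horizon, the substitution $\psi=f^{-1/4}R^{-1/2}\Psi$ removes the radial part of the spin connection, and the Dirac equation becomes

$$\Big[\gamma^0\partial_{t_s}+\gamma^1\partial_{r_*}+\sqrt f\,\big(R^{-1/2}D_\Omega+m\big)\Big]\Psi=0 .$$

Here $D_\Omega$ is the Dirac operator of the unit sphere. For fixed energy and spinor harmonic, the radial amplitudes satisfy

$$\frac{dX}{dr_*}=\big[iE\Sigma+\sqrt{|f|}\,B(r)\big]X,\tag{17}$$

where $\Sigma=\gamma^1\gamma^0$ is Hermitian, $\Sigma^2=1$, and the matrix $B$ is bounded. Inside the horizon the timelike and spacelike legs of the frame are exchanged. Equation (17) keeps its form there, up to the sign of $\Sigma$.

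The substitution $X=e^{iE\Sigma r_*}Z$ leaves an equation for $Z$ whose coefficient is $O(e^{\kappa r_*})$, hence integrable at $r_*=-\infty$. On each side there are therefore solutions

$$X_\pm=e^{\pm iEr_*}\big(\xi_\pm+O(|x|^{1/2})\big),\qquad\Sigma\xi_\pm=\pm\xi_\pm,\quad|\xi_\pm|=1.$$

The quotient of the dominant components of the outgoing and ingoing spinors is

$$w=\frac{\xi_+^\dagger X_+}{\xi_-^\dagger X_-}=e^{2iEr_*}\big(1+O(|x|^{1/2})\big).\tag{18}$$

For $u=x$, Eq. (10) gives $\Gamma=e^{-E/T_H}$ for either spin orientation.

### B. Dirac particles in general coordinates

A change of chart leaves the frame fixed, so the spinor components transform as scalars. Their common factors cancel in Eq. (18), and $w$ again depends only on $r$. Along any coordinate line it has the form (7).

Theorem 1 therefore applies unchanged. Theorem 2 and the Corollary hold for Dirac particles of any mass, spin orientation and angular momentum, with the same index $\alpha$ as for scalar particles.

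## V. SUMMARY

We have classified the coordinates, subject only to the monotonicity assumption (M), in which the tunnelling prescription gives a ratio for a non-extremal static spherically symmetric black hole. Either the coordinate has an index $\alpha$ and $\Gamma=e^{-\alpha E/T_H}$ at every energy, or the ratio fails to exist at almost every energy. The Hawking temperature is obtained exactly when Eq. (2) holds. This one condition replaces both conditions of Ref. [7]. The classification concerns the output of the prescription on a fixed background; the physical temperature of the hole is always $T_H$.

Several further conclusions follow.

1. A choice of coordinate can rescale the temperature or destroy the ratio. It cannot produce a non-thermal ratio, or a spurious chemical potential, on any set of energies of positive measure.
2. The chart need not be adapted to the Killing vector. Only the dependence of $r$ on $u$ along the coordinate line matters.
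3. A literal contour exists for two incommensurate energies only when $dr_*/du$ has a simple pole. Definition (9) agrees with it there and extends it to all coordinates with an index.
4. For stationary coordinates, invariance is equivalent to the centroid condition $\gamma=1/2$.
5. At a double horizon, no increasing radial coordinate gives a finite temperature for the Hamilton–Jacobi wave.
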